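\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sim}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\title{An asymptotic reduction of group codes to cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group code is a two-sided ideal of a finite group algebra. Left ideals are known to be
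asymptotically good, but the question is open for group codes, and for cyclic codes it is
a classical problem. We show that, over a finite field of characteristic $p$, these two
questions are almost the same for $p$-solvable groups, a class which covers all solvable
groups and all semisimple group algebras. Every asymptotically good family of $p$-solvable
group codes yields cyclic codes, over the same field and of unbounded length $n$, with
minimum distance linear in $n$ and dimension linear in $\varphi(n)$.

As an application we prove that $p$-solvable group codes whose lengths have bounded prime
divisors are asymptotically bad. This applies to the ideals of modular group algebras of
$p$-groups, and it fails for left ideals.
\end{abstract}

\bigskip

Throughout, $\F$ is a finite field of order $q$ and characteristic $p$, $K$ is its
algebraic closure, and $k$ stands for a finite subfield of $K$. For a finite group $G$ we
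regard $kG$ as the space of functions $G\to k$. A {\em $G$-code} over $k$ is a two-sided
ideal of $kG$, that is, a subspace closed under left and right translations. We write
$\wt(f)$ for the proportion of elements of $G$ at which $f$ is non-zero. The rate and the
relative distance of a code $C$ are
    $$r(C)=\frac{\dim C}{|G|} \quad\text{and}\quad \delta(C)=\min\{\wt(f):0\ne f\in C\}.$$
Neither changes under extension of scalars. A class of codes is {\em asymptotically good}
if it contains arbitrarily long codes with both parameters bounded away from zero, and
{\em asymptotically bad} otherwise. Euler's function is denoted by $\varphi$.

Bernal, del R\'{\i}o and Sim\'{o}n \cite{BRS} proved that if $G$ is a product of two
abelian subgroups then every $G$-code is equivalent to an abelian group code, and left open
whether non-abelian groups ever give new codes. They do \cite{G1}, and sometimes with better
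parameters than all abelian group codes of the same length \cite{G2}. One would like to
know whether this advantage matters for large lengths. For left ideals non-commutativity is
very useful: Bazzi and Mitter \cite{BM} and Borello and Willems \cite{BW} found
asymptotically good left ideals for metacyclic groups. No asymptotically good family of
two-sided ideals is known (compare the problem which closes \cite{BMS}). In the cyclic case
this is a question from the 1960s \cite[Research Problem 9.2]{MS}. The closest results to
ours concern that case. Berman \cite{B} showed that semisimple cyclic codes whose lengths
have bounded prime divisors are bad, and Castagnoli, Massey, Schoeller and von Seemann
\cite{CMSS} reduced repeated-root cyclic codes to semisimple ones.

Our purpose is to reduce the two-sided problem to the cyclic one. Recall that $G$ is
$p$-solvable if each of its chief factors is a $p$-group or has order prime to $p$. We prove
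that a long $p$-solvable group code over $\F$, of rate at least $R$ and relative distance at
least $\delta$, gives rise to a long cyclic code over $\F$, of length $n$ say, with
dimension at least $R\varphi(n)/2$ and relative distance at least a positive constant
depending only on $R$ and $\delta$ (Theorem~\ref{Main}). The two problems are therefore
equivalent for lengths with $\varphi(n)/n$ bounded away from zero, and in general at most a
factor of order $\log\log n$ is lost in the rate. We do not decide whether cyclic codes are
asymptotically good.

The proof has two parts. In Sections~\ref{SecP} and \ref{SecSplit} we show that many of the
simple modules occurring in a long good code have a large field of definition. In
Section~\ref{SecCyclic} we build the cyclic code from the Galois conjugates of one of these
modules, using the fact that most values of an irreducible character are sums of few roots
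of unity. The classification of the finite simple groups enters only in Lemma~\ref{Simple},
and is not needed for solvable groups.

\section{The simple modules of a group code}

In this section we relate the parameters of a group code to its composition factors and
study how they pass to quotient groups. We refer to \cite{N} for modular representation
theory.

Let $G$ act on $KG$ by right translations, $(xf)(g)=f(gx)$. For a $G$-code $C$ let
$C_K=C\otimes K$, and let $\Sim(C)$ be the set of isomorphism classes of composition factors
of $C_K$. If $D$ is a simple $KG$-module with injective hull $\widehat D$, put
    $$\mu(D)=\frac{\dim D\cdot \dim \widehat D}{|G|}.$$
This is a probability measure on the simple modules, as $KG\simeq\bigoplus_D \widehat
D^{\dim D}$. For a normal subgroup $N$, the words of $C$ which are constant on the cosets of
$N$ form a $G/N$-code $C^N$. Clearly $\Sim(C^N)\subseteq\Sim(C)$, and $\delta(C^N)\ge
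\delta(C)$ if $C^N\ne0$.

\begin{lemma}\label{Basic}
Let $C$ be a $G$-code.
\begin{enumerate}
\item $C_K$ contains all the matrix coefficients of every $D\in\Sim(C)$.
\item $r(C)\le \mu(\Sim(C))$.
\item If $P$ is a normal $p$-subgroup of $G$ then $r(C^P)\ge r(C)$, $\Sim(C^P)=\Sim(C)$, and
the measures $\mu$ of $G$ and $G/P$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The evaluations span the dual of $C_K$. So the matrix coefficients of $C_K$, which
include those of its subquotients, are combinations of the functions $x\mapsto f(gx)$ with
$f\in C_K$ and $g\in G$. These lie in $C_K$.

(2) The socle of $C_K$ involves only modules $D\in \Sim(C)$, each at most $\dim D$ times,
and $C_K$ embeds in the injective hull of its socle.

(3) A $KP$-module embeds in a free module with the same fixed points, so $\dim C\le |P|\dim
C^P$. As $P$ acts trivially on the simple modules, the second assertion follows from (1).
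Finally, $\widehat D$ is free over $KP$ and its $P$-fixed points form the injective hull of
$D$ for $G/P$.
\end{proof}

We say that $k$ {\em splits} a simple $KG$-module if the module can be realized over $k$.
Since $k$ is finite, this holds if and only if the module is isomorphic to its twist by
$x\mapsto x^{|k|}$. For a $G$-code $C$ define
    $$s_k(C)=r(C)-\mu\{D\in \Sim(C): k \text{ does not split } D\}.$$

Let $N$ be a normal $p'$-subgroup of $G$. Then $KG$ is a direct sum of ideals indexed by the
$G$-orbits $\OO$ of simple $KN$-modules. The ideal indexed by $\OO$ has dimension
$w(\OO)|G|$, where $w(\OO)=|\OO|(\dim\theta)^2/|N|$ for $\theta\in\OO$. Accordingly
$C_K=\bigoplus C_\OO$, and we set $s_k(C,\OO)=s_k(C_\OO)/w(\OO)$. Then
    \begin{equation}\label{Average}
    s_k(C)=\sum_\OO w(\OO)\,s_k(C,\OO), \qquad \sum_\OO w(\OO)=1, \qquad s_k(C,\OO)\le 1.
    \end{equation}
If $s_k(C,\OO)>0$ then, by Lemma~\ref{Basic}(2), some $D\in\Sim(C)$ lying over $\OO$ is
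split by $k$.

\begin{lemma}\label{Clifford}
Let $C$ be a $G$-code over $k$ with $s_k(C,\OO)>0$. Let $\theta\in \OO$ and let $T$ be its
stabilizer in $G$. Then $\theta$ is split by an extension $k'$ of $k$ of degree at most
$|\OO|$. Moreover there are a central extension $T^*$ of $T/N$ by $k'^*$ and a $T^*$-code
$I$ over $k'$ such that
    $$s_{k'}(I)\ge s_k(C,\OO)/|k'| \quad\text{and}\quad \delta(I)\ge |\OO|\,\delta(C).$$
In particular $|\OO|\le 1/\delta(C)$. If $|\OO|=1$ and $\dim\theta>1$ then $\delta(I)\ge
(1+1/|k|)\,\delta(C)$.
\end{lemma}

\begin{proof}
Since $k$ splits a module lying over $\OO$, the twist by $x\mapsto x^{|k|}$ permutes $\OO$.
This gives $k'$. Let $d=\dim\theta$. Extend $\theta$ to a projective representation
$\tilde\theta$ of $T$ over $k'$ whose cocycle is inflated from $T/N$, and let $T^*$ be the
central extension defined by the inverse cocycle.

By Clifford theory, the ideal of $k'G$ indexed by $\OO$ is the algebra of matrices of size
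$|\OO|d$ over the corresponding twisted group algebra of $T/N$, which is a direct summand of
$k'T^*$. In terms of functions this says the following. The words of $C\otimes k'$ which are
supported on $T$ and are $\theta$-isotypic under $N$ are the sums of functions
    \begin{equation}\label{Product}
    t\mapsto \GEN{u,\tilde\theta(t)v}\,h(tN) \qquad (u,v\in k'^d,\ h\in I),
    \end{equation}
where $I$ is a space of functions on $T/N$ closed under the twisted translations. Extending
these functions to $T^*$ by $h(zx)=zh(x)$, for $z\in k'^*$, turns $I$ into a $T^*$-code
without changing the weights. We have $\dim C_\OO=(|\OO|d)^2\dim I$, and the elements of
$\Sim(C_\OO)$ are the modules $D=\Ind_T^G(\tilde\theta\otimes E)$ with $E\in \Sim(I)$. The
dimensions of $D$ and $\widehat D$ are $|\OO|d$ times those of $E$ and $\widehat E$, and $k'$
splits $E$ whenever $k$ splits $D$. As $w(\OO)|G|=(|\OO|d)^2[T:N]$, it follows that
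$s_{k'}(I)\ge s_k(C,\OO)/|k'^*|$. In particular $I\ne 0$.

Fix $0\ne h\in I$ and choose non-zero $u,v$ at random. The word (\ref{Product}) is never
zero, because $\theta$ is simple. Its expected weight in $G$ is $\omega\,\wt(h)/|\OO|$, where
$\omega$ is the probability that $\GEN{u,v}\ne0$. Thus $\wt(h)\ge |\OO|\delta(C)/\omega$. It
remains to observe that $\omega=(Q^d-Q^{d-1})/(Q^d-1)$ with $Q=|k'|$, which is at most
$Q/(Q+1)$ if $d>1$.
\end{proof}

We also need a version of the cube lemma of Hilbert and Szemer\'{e}di.

\begin{lemma}\label{Cube}
Let $\Sigma$ be a subset of density at least $\varepsilon>0$ of a finite abelian group $A$.
Let $L_1,\dots,L_t$ be subgroups of $A$ of order greater than $3^t\varepsilon^{-2^t}$. Then
there are $x\in A$ and $h_j\in L_j$ such that the $2^t$ elements $xh_1^{e_1}\cdots
h_t^{e_t}$, with $e_j\in\{0,1\}$, are distinct and belong to $\Sigma$.
\end{lemma}

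\begin{proof}
Choose $x$ and the $h_j$ at random. If $X\subseteq A$ has density $\xi$ then, by the
Cauchy--Schwarz inequality on the cosets of $L_j$, the expected density of $X\cap h_j\inv X$
is at least $\xi^2$. By induction and convexity, all $2^t$ elements lie in $\Sigma$ with
probability at least $\varepsilon^{2^t}$. Two of them coincide with probability at most
$3^t/\min_j|L_j|$.
\end{proof}

\section{Groups with a large normal $p$-subgroup}\label{SecP}

In this section we prove that the $G$-codes with $[G:O_p(G)]$ bounded are asymptotically
bad. Here $O_p(G)$ is the largest normal $p$-subgroup of $G$, and $G$ need not be
$p$-solvable. We begin with the case of a central subgroup.

\begin{lemma}\label{Central}
Fix $k$, $b\ge1$ and $R,\delta>0$. Only finitely many groups $G$ with a central $p$-subgroup
$Z$ of index at most $b$ admit a $G$-code $C$ over $k$ with $r(C)\ge R$ and $\delta(C)\ge
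\delta$.
\end{lemma}

\begin{proof}
A large abelian $p$-group has a large quotient which is cyclic or elementary abelian. So, by
Lemma~\ref{Basic}(3), it is enough to bound $|Z|$ in these two cases.

Assume that $Z$ is cyclic. The transfer $g\mapsto g^{[G:Z]}$ is a homomorphism $G\to Z$
whose kernel $\Delta$ has order at most $b^2$, and $G/\Delta$ is a cyclic $p$-group. The code
$C_K$ is the space of linear forms on a quotient algebra $A$ of $KG$, and so it contains the
matrix coefficients of all $A$-modules. Let $J$ be the radical of $K\Delta$. By Nakayama's
lemma, $\dim A/JA\ge R|G|/|\Delta|$. Every simple $K\Delta$-module $\theta$ extends to a
module $\tilde\theta$ for its stabilizer $T$. Hence $KG/JKG$ is the product, over the
$G$-orbits of these modules, of the algebras $\Mat_d(K[T/\Delta])$ with $d=[G:T]\dim\theta$.
The numbers $d$ add up to at most $|\Delta|$ and $K[T/\Delta]\simeq K[x]/(x^{[T:\Delta]})$.
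So one of these factors has image $\Mat_d(K[x]/(x^u))$ in $A/JA$, with $u\ge
R|G|/|\Delta|^3$. Take $\Delta\le T_1\le T$ with $u/p<[T:T_1]\le u$. Then
$\Ind_T^G(\tilde\theta\otimes K[T/T_1])$ is an $A$-module with a non-zero matrix coefficient
supported on $T_1$. Therefore $\delta\le p/u$, and this bounds $|G|$.

Assume now that $Z$ is elementary abelian. Use a transversal $X$ to identify $G$ with
$X\times Z$, and so to regard each $\beta\in\Hom(Z,\F_p)$ as a function on $G$. Products of
functions are taken pointwise. For a subspace $U$ of $\Hom(Z,\F_p)$ with common kernel
$U^\perp$, let $F_U$ be the space of $U^\perp$-invariant functions and let $C_U=C\cap F_U$.
This is a $G/U^\perp$-code, and its rate is at least $R$. Fix $c$ with $p^c\ge 2/\delta$. We
claim that if $|Z|$ is large enough in terms of $k$, $b$, $c$ and $\dim U$, then there is
$U'\supseteq U$ with
    $$\dim U'=\dim U+c \quad\text{and}\quad r(C_{U'})\le (1-\delta/2)\,r(C_U).$$
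Starting from $U=0$, a bounded number of applications would give a rate smaller than $R$.
So the claim bounds $|Z|$.

Extend the quotient map $F_U\to F_U/C_U$ to a linear map $\pi:kG\to F_U/C_U$ which vanishes
on $C$. We choose successively $\beta_1,\dots,\beta_c$, linearly independent modulo $U$, such
that
    $$\pi(f\beta_i^a)=0 \qquad (f\in F_{U+\GEN{\beta_1,\dots,\beta_{i-1}}},\ 1\le a<p).$$
This is possible by the Chevalley--Warning theorem. Indeed, these conditions are a bounded
number of homogeneous equations over $\F_p$, of degree less than $p$, and $\beta_i$ may range
over a complement of $U+\GEN{\beta_1,\dots,\beta_{i-1}}$. Let
$U'=U+\GEN{\beta_1,\dots,\beta_c}$. Each $f\in F_{U'}$ is a polynomial in the $\beta_i$, of
degree less than $p$ in each of them, with coefficients in $F_U$. If $f_0$ is its constant
term then $\pi(f)=\pi(f_0)$. So $f\in C$ implies $f_0\in C_U$.

We may also view $f$ as a vector with $p^c$ entries in $F_U$, one for each value of
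$(\beta_1,\dots,\beta_c)$. One of the entries is $f_0$, and the translations by $U^\perp$
permute them transitively. Hence all the entries of a word of $C_{U'}$ lie in $C_U$. A
non-zero word has at least $\delta p^c$ non-zero entries, so the Singleton bound gives $\dim
C_{U'}\le (p^c-\delta p^c+1)\dim C_U$. This proves the claim.
\end{proof}

To pass to the general case we use conjugation to produce many words supported on a
centralizer.

\begin{theorem}\label{PGroups}
Fix $k$, $b\ge1$ and $R,\delta>0$. Only finitely many groups $G$ with $[G:O_p(G)]\le b$
admit a $G$-code $C$ over $k$ with $r(C)\ge R$ and $\delta(C)\ge \delta$.
\end{theorem}

\begin{proof}
Suppose that the statement fails. Keeping $k$ and $b$ fixed, we may choose $R$ and $\delta$
so that it fails for $(R,\delta)$ and holds for $(R',2\delta)$ for every $R'>0$.

A chief factor of $G$ inside $O_p(G)$ is a simple $\F_p[G/O_p(G)]$-module and so has order
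at most $p^b$. Apply Lemma~\ref{Basic}(3) along chief series of arbitrarily large
counterexamples, and then K\"{o}nig's lemma. We obtain an infinite sequence of surjections
$G_0\leftarrow G_1\leftarrow\cdots$ and $G_j$-codes $C_j$ with the following properties:
$|G_0|\le b$; the kernel $V_j$ of $G_{j+1}\to G_j$ is a minimal normal subgroup and a
$p$-group; $C_j=C_{j+1}^{V_j}$; $r(C_j)\ge R$; and $\delta(C_j)\ge\delta$. The rates do not
increase with $j$, so $\eta_j=r(C_j)-r(C_{j+1})$ tends to $0$.

Fix $j$ and write $G=G_{j+1}$, $V=V_j$ and $C=C_{j+1}$. Suppose that some $x\in O_p(G)$ is
central modulo $V$ but is not central. Then $v(g)=g\inv x\inv gx$ belongs to $V$ for every
$g\in G$. Since $x$ centralizes $V$, the map $v$ is constant on the cosets of $V$. The
centralizer $H=\{g:v(g)=1\}$ contains $V$ and satisfies $2\le [G:H]\le p^b$.

As a $kV$-module, $C$ is contained in a free submodule $E$ of $kG$ with $E^V=C^V$, and $\dim
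E/C=\eta_j|G|$. Let $\alpha\in \Hom(V,\F_p)$. Since $E$ is free, for every $f_0\in C^V$ there
is $f\in E$, unique modulo $C^V$, with
    $$f(gy)=f(g)+\alpha(y)f_0(g) \qquad (g\in G,\ y\in V).$$
We have $f\in C$ for all $f_0$ in a subspace of $C^V$ of codimension at most $\eta_j|G|$. For
these $f_0$ the function
    $$g\mapsto f(x\inv gx)-f(g)=\alpha(v(g))f_0(g)$$
belongs to $C$, and hence to $C^V$.

The characteristic function of $H$ is $1_H=\prod_\alpha (1-(\alpha\circ v)^{p-1})$, where
$\alpha$ runs through a basis of $\Hom(V,\F_p)$. So pointwise multiplication by $1_H$ maps a
subspace of $C^V$ of codimension at most $bp\,\eta_j|G|$ into $C^V$. On the other hand $\dim
(1_H C^V)\ge \dim C^V/[G:H]$, because the restrictions of $C^V$ to the cosets of $H$ all have
the same dimension. Thus the words of $C^V$ supported on $H$ form an $H/V$-code of rate at
least $R-bp^{2b+1}\eta_j$. Its non-zero words have weight at least $2\delta$ in $H/V$.
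Moreover $[H/V:O_p(H/V)]\le b$ and $|H/V|\ge |G_j|/p^b$. By the choice of $\delta$, this can
happen for only finitely many $j$.

Hence there is $j_0$ such that no such $x$ exists for $j\ge j_0$. By induction on $j$, the
kernel of $G_j\to G_{j_0}$ is central in $G_j$ for every $j\ge j_0$. This contradicts
Lemma~\ref{Central}.
\end{proof}

Theorem~\ref{PGroups} does not hold for left ideals, as an adaptation of the argument of
\cite{BM} shows.

\begin{example}\label{Dihedral}{\rm
Let $G=\GEN{x}\rtimes\GEN{y}$ be a dihedral $2$-group and let $m$ be the order of $x$. Then
$A=\F_2\GEN{x}=\F_2[t]/(t^m)$ with $t=1+x$, and $y$ induces the involution given by $\bar
t=t/(1+t)$. Let $a=\bar u/u$ for a random unit $u$ of $A$. As $a\bar a=1$, the set
$\{f+fay:f\in A\}$ is a left ideal of $\F_2G$ of rate $1/2$.

For odd $i$ the lowest term of $\bar t^{\,i}-t^i$ is $t^{i+1}$. So the fixed units have index
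at least $2^{d/2-1}$ in the group of units of $A/(t^d)$, and $a$ takes any given value modulo
$t^d$ with probability at most $2^{1-d/2}$. If $f$ generates the ideal of $A$ of dimension
$d$ then the pair $(f,fa)$ determines $a$ modulo $t^d$. This ideal is a cyclic code of
dimension $d$. It has no non-zero words of weight at most $1/100$ if $d<100$, and in general
at most $2^{h(1/100)d}\le 2^{d/12}$ of them, where $h$ is the binary entropy function (see
\cite{BM}). Since $\sum_{d\ge100}2^{d/6}\,2^{1-d/2}<1$, some $a$ gives relative distance at
least $1/200$.
}\end{example}

\section{Group codes split by a fixed field}\label{SecSplit}

In this section we show that, for a fixed $k$, the number $s_k(C)$ cannot stay bounded below
by a positive constant in a good family of $p$-solvable group codes. The first lemma
controls a single chief factor.

\begin{lemma}\label{Simple}
Fix $k$, $b\ge 1$ and $\varepsilon>0$. Let $L$ be a $p'$-group with a central subgroup $Z$ of
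order at most $b$ such that $L/Z\simeq S^m$, with $S$ simple and $m\ge1$. If the simple
$KL$-modules split by $k$ have measure at least $\varepsilon$, then $|S|$ is bounded in terms
of $k$, $b$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $Q=|k|$. We identify the simple $KL$-modules with the irreducible complex characters
$\chi$. Then $\mu(\chi)=\chi(1)^2/|L|$, and $k$ splits $\chi$ if and only if
$\chi(g^Q)=\chi(g)$ for all $g$. If $S$ has prime order $\ell>\max(b,Q)$ then $L=Z\times S^m$
and the split characters are trivial on $S^m$. So $\ell\le 1/\varepsilon$.

Let $S$ be non-abelian. Then $L$ is a central product of $Z$ and $m$ quasisimple groups.
Every irreducible character of $L$ lies over a unique irreducible character of the first of
these groups. This map preserves $\mu$ and sends split characters to split characters. So we
may assume that $L$ is quasisimple. Alternating groups of large degree and groups of Lie type
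of large rank have order divisible by $p$. Hence, by the classification and with finitely
many exceptions, $L$ is a central quotient of the group $H$ of fixed points of a Steinberg
endomorphism of a simply connected simple algebraic group $\mathbf H$, whose rank $l$ is
bounded in terms of $p$. The group $H$ is a $p'$-group with centre of bounded order, so it is
enough to treat $L=H$. We use standard facts on these groups \cite{Ca}.

By Brauer's permutation lemma, the number of split characters is the number of classes of
elements $g$ conjugate to $g^Q$. The semisimple part $s$ of such a $g$ is conjugate to $s^Q$
under the Weyl group $W$ of a maximal torus containing $s$. So the order of $s$ divides
$Q^{|W|}-1$, and $s$ lies in one of a bounded number of classes of $\mathbf H$. The
centralizer of $s$ in $\mathbf H$ is connected and reductive of rank $l$. Hence each of these
classes contains at most one class of $H$, and $C_H(s)$ has a bounded number of unipotent
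classes. Thus the number of split characters is bounded.

Finally, let $\nu$ be the number of positive roots and let $u^{\nu}$ be the order of a Sylow
subgroup of $H$ in the defining characteristic. Then $|H|$ has order of magnitude
$u^{2\nu+l}$, while $\chi(1)=O(u^\nu)$ for every $\chi$ by Deligne--Lusztig theory
\cite[Chapter 7]{Ca}, with constants depending only on $l$. Therefore
$\varepsilon=O(u^{-l})$, and $u$ is bounded.
\end{proof}

\begin{theorem}\label{Split}
Fix $k$ and $s,\delta>0$. Only finitely many $p$-solvable groups $G$ admit a $G$-code $C$
over $k$ with $s_k(C)\ge s$ and $\delta(C)\ge\delta$.
\end{theorem}

\begin{proof}
Call $(k,\delta)$ {\em exceptional} if the statement fails for some $s>0$, and suppose that
exceptional pairs exist. As relative distances are at most $1$, there is an exceptional pair
$(k,\delta)$ such that $(k',2\delta)$ is not exceptional for any $k'$. Increasing $\delta$,
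we may also assume that $(k,(1+1/|k|)\delta)$ is not exceptional. Fix $s>0$. We shall bound
$|G|$ in terms of $k$, $s$ and $\delta$, which is a contradiction.

In Lemma~\ref{Clifford} we have $[k':k]\le1/\delta(C)$ and $|T^*|\ge\delta(C)[G:N]$. So the
choice of $(k,\delta)$ provides an integer $B$ with the following property.
\begin{quote}
$(*)$ Let $C'$ be a code over $k$ for a $p$-solvable group $G'$, with $\delta(C')\ge\delta$,
and let $N$ be a normal $p'$-subgroup with $[G':N]>B$. Then $s_k(C',\OO)<s/2$ for every orbit
$\OO$ which does not consist of a single homomorphism $N\to k^*$.
\end{quote}
(If $\OO$ consists of a single linear character with values outside $k$, then
$s_k(C',\OO)\le0$.)

Let $G$ and $C$ be as in the statement, with $|G|>B$, and fix a chief series
$1=N_0<N_1<\dots<N_e=G$. For a $G$-invariant homomorphism $\lambda:N_j\to k^*$, consider the
$G/\ker\lambda$-code $C^{\ker\lambda}$ and the central $p'$-subgroup $N_j/\ker\lambda$, and
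set
    $$s(\lambda)=s_k(C^{\ker\lambda},\{\lambda\}).$$
For $j=0$ this is $s_k(C)$. If $N_{j+1}/N_j$ is a $p$-group then $N_{j+1}/\ker\lambda$ is the
direct product of $N_j/\ker\lambda$ and a $p$-group. So $\lambda$ has a unique extension
$\lambda'$ to $N_{j+1}$, and $s(\lambda)\le s(\lambda')$ by Lemma~\ref{Basic}(3). Otherwise
$N_{j+1}/\ker\lambda$ is a $p'$-group and, as in (\ref{Average}),
    \begin{equation}\label{Step}
    s(\lambda)=\sum_\OO \frac{|\OO|(\dim\theta)^2}{[N_{j+1}:N_j]}\,
    s_k(C^{\ker\lambda},\OO),
    \end{equation}
where $\OO$ runs through the orbits of its simple modules $\theta$ lying over $\lambda$. The
coefficients add up to $1$. If $\OO$ consists of one homomorphism $\lambda':N_{j+1}\to k^*$,
the corresponding term is $s(\lambda')/[N_{j+1}:N_j]$.

Let $M$ be the largest term of the series with $[G:M]>B$. Iterating these relations up to
$M$, and applying $(*)$ to all the other orbits, we get
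    $$s\le \frac s2+\frac1{|M|_{p'}}\sum_\lambda s(\lambda),$$
where $\lambda$ runs through the $G$-invariant elements of $A=\Hom(M,k^*)$. Since $|A|\le
|M|_{p'}$ and $s(\lambda)\le1$, the set $\Lambda$ of those $\lambda$ with $s(\lambda)\ge s/4$
satisfies
    \begin{equation}\label{Many}
    |\Lambda|\ge \frac s4|M|_{p'}\ge\frac s4|A|.
    \end{equation}

Next we bound $[G:M]$. Let $N$ be the term following $M$. As $[G:N]\le B$, we have $N/M\simeq
S^m$ with $S$ simple and $m\le B$. Either $|S|=p$ or $S$ is a $p'$-group. In the second case
apply (\ref{Step}) to some $\lambda\in\Lambda$. The coefficients of the orbits with
$s_k(C^{\ker\lambda},\OO)>0$ add up to at least $s/4$. These orbits have at most $B$ elements,
so by Lemma~\ref{Clifford} their members are split by the extension of $k$ of degree $B!$.
They have measure at least $s/(4|k|)$ for the group $N/\ker\lambda$, and Lemma~\ref{Simple}
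bounds $|S|$. Thus $[G:M]$ is bounded.

Now we bound $|M|_{p'}$. Fix a transversal $X$ of $M$ in $G$ with $1\in X$. For each
$\lambda\in\Lambda$ choose a matrix representation $D_\lambda$ over $k$, affording an element
of $\Sim(C)$, in which $M$ acts by the scalars $\lambda$. Its degree is at most $[G:M]$, so
there are boundedly many possibilities for its restriction to $X$. By (\ref{Many}), there is a
subset $\Lambda'$ of $\Lambda$, of density in $A$ bounded away from zero, on which this
restriction is constant. If $F=\sum_{\lambda\in\Lambda'}a_\lambda\lambda$ is a non-zero
function on $M$ then
    $$yx\mapsto \sum_{\lambda\in\Lambda'}a_\lambda D_\lambda(yx)_{11}
    \qquad (y\in M,\ x\in X)$$
is a word of $C$, by Lemma~\ref{Basic}(1). It equals $F$ on $M$ and a multiple of $F(y)$ on
each coset $Mx$. Therefore $\wt(F)\ge\delta$.

Take $t$ with $(1-1/|k|)^t<\delta$. If $|A|$ is large enough then Lemma~\ref{Cube}, with
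every $L_j=A$, gives $2^t$ distinct elements $\lambda_0h_1^{e_1}\cdots h_t^{e_t}$ of
$\Lambda'$. For all $c_1,\dots,c_t\in k^*$ the pointwise product
$F=\lambda_0\prod_j(h_j-c_j)$ is then a non-zero combination of elements of $\Lambda'$. For
random $c_j$ its expected weight is at most $(1-1/|k|)^t<\delta$, which is impossible. So
$|A|$ is bounded, and so is $|M|_{p'}$ by (\ref{Many}).

We have bounded $|G|_{p'}$. By the Hall--Higman lemma, the largest normal $p'$-subgroup of
$G/O_p(G)$ contains its own centralizer. Hence $[G:O_p(G)]$ is bounded. As $r(C)\ge s$,
Theorem~\ref{PGroups} bounds $|G|$.
\end{proof}

\begin{corollary}
The $G$-codes over $\F$, where $G$ runs through the $p$-solvable groups for which $\F$ is a
splitting field, are asymptotically bad.
\end{corollary}

\section{From group codes to cyclic codes}\label{SecCyclic}

In this section we deal with modules having a large field of definition and prove the main
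result. For a cyclotomic integer $\alpha$ let $m(\alpha)$ be the mean of $|\alpha'|^2$ over
the conjugates $\alpha'$ of $\alpha$. If $\alpha\ne0$ then $m(\alpha)\ge1$, by the inequality
between the arithmetic and geometric means. The use of this mean for character values goes
back to Burnside and Thompson. The next lemma combines results of Cassels \cite{C} and Mann
\cite{M}, and the first half of its proof follows the method of Cassels.

\begin{lemma}\label{Cassels}
For every $b>0$ there is an integer $M\ge1$ such that every cyclotomic integer $\alpha$ with
$m(\alpha)\le b$ is a sum of at most $M$ roots of unity, which together generate an extension
of $\Q(\alpha)$ of degree at most $M$.
\end{lemma}

\begin{proof}
We first bound the number of terms. There is nothing to prove for $b<1$, so we may assume
that this has been done for $b-\frac12$. Let $\alpha\ne0$. Multiplying it by a root of unity,
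suppose that $\alpha\in\Z[\zeta_n]$ with $n$ as small as possible, where $\zeta_n$ is a
primitive $n$-th root of unity. Let $\ell$ be a prime divisor of $n$.

If $\ell^2$ divides $n$ then $\alpha=\sum_{j=0}^{\ell-1}\alpha_j\zeta_n^j$ with
$\alpha_j\in\Z[\zeta_{n/\ell}]$, and $m(\alpha)=\sum m(\alpha_j)$. Otherwise
$\alpha=\sum_{j=0}^{\ell-1}\alpha_j\zeta_\ell^j$ with $\alpha_j\in\Z[\zeta_{n/\ell}]$, and
    $$(\ell-1)\,m(\alpha)=\sum_{i<j}m(\alpha_i-\alpha_j).$$
In this case we may subtract a constant from all the $\alpha_j$, so that their most frequent
value is $0$. If $x$ of them are non-zero, the right-hand side is at least $\ell x/2$ and at
least $(\ell-x)\sum m(\alpha_j)$.

Hence, if $\ell^2$ divides $n$ or $\ell$ is large in terms of $b$, at most $2b$ of the
$\alpha_j$ are non-zero and $\sum m(\alpha_j)\le b+\frac12$. At least two are non-zero, by the
minimality of $n$. So $m(\alpha_j)\le b-\frac12$ for all $j$ and the induction hypothesis
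applies. If there is no such $\ell$ then $n$ is bounded, which leaves finitely many
possibilities for $\alpha$.

Now let $\alpha=\omega_1+\dots+\omega_x$ be a shortest expression as a sum of roots of unity,
so that no non-empty subsum vanishes. Let $\sigma$ be a Galois automorphism fixing $\alpha$.
Split $\sum\omega_i^\sigma-\sum\omega_j=0$ into minimal vanishing subsums. Each contains terms
of both kinds. Mann's theorem says that in a minimal rational linear relation among at most
$2x$ roots of unity, the quotient of any two has order dividing the product $P$ of the primes
up to $2x$. So each $\omega_i^\sigma$ is a $P$-th root of unity times some $\omega_j$, and the
degree in question is at most $(xP)^x$.
\end{proof}

Let $\UU=\prod_{\ell\ne p}\Z_\ell^*$, where $\Z_\ell$ is the ring of $\ell$-adic integers.
This group acts by exponentiation on $K^*$ and on the complex roots of unity of order prime
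to $p$. We let it fix the complex roots of unity of $p$-power order, so that it acts on the
cyclotomic numbers. For a subgroup $H$ of $\UU$ and $n$ prime to $p$, let $H_n$ be the image
of $H$ in $(\Z/n\Z)^*$. We fix a ring homomorphism from the algebraic integers to $K$ and call
it reduction.

Let $G$ be $p$-solvable. Isaacs \cite{I}, refining the Fong--Swan theorem, constructed a set
$B_{p'}(G)$ of irreducible complex characters which is stable under Galois automorphisms and
which restriction to the $p$-regular elements maps bijectively onto the irreducible Brauer
characters. Through this bijection $\UU$ acts on the simple $KG$-modules. If $\chi$
corresponds to $D$, then the trace $\tau_\sigma(g)$ of $g$ on $D^\sigma$ is the reduction of
$\chi(g)^\sigma$, for all $g\in G$. The element $q\in\UU$ acts as the twist by $x\mapsto x^q$.
The measure $\mu$ is constant on $\UU$-orbits, by Fong's formula $\dim\widehat D=|G|_p(\dim
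D)_{p'}$ \cite[Chapter 10]{N}.

\begin{proposition}\label{Orbit}
For all $R,\delta>0$ there is $c>0$ with the following property. Let $G$ be $p$-solvable, let
$C$ be a $G$-code over $\F$ with $\delta(C)\ge\delta$, and let $\Omega$ be a $\UU$-orbit of
simple modules with $|\Omega\cap\Sim(C)|\ge R|\Omega|$. Then there is a cyclic code over $\F$
of length $n\ge R|\Omega|$, dimension at least $R\varphi(n)$ and relative distance at least
$c$. Moreover $n$ is prime to $p$, and each prime divisor of $n$ divides $|G|$ or is at most
$1/c$.
\end{proposition}

\begin{proof}
Fix $D\in\Omega$, let $\chi\in B_{p'}(G)$ correspond to $D$, and let $H$ be their common
stabilizer in $\UU$. The set $\Sigma=\{\sigma\in\UU:D^\sigma\in\Sim(C)\}$ is a union of cosets
of $H$, of density at least $R$ in $\UU/H$. As $C$ is defined over $\F$, we have
$q\Sigma=\Sigma$.

The mean of $m(\chi(g))$ over $g\in G$ is $1$. So the set $G_0=\{g:m(\chi(g))\le2/\delta\}$
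misses at most $\delta|G|/2$ elements of $G$. Traces of non-isomorphic simple modules are
linearly independent. Hence Lemma~\ref{Basic}(1) gives:
\begin{quote}
$(**)$ A non-trivial linear combination of the traces of distinct modules of
$\Omega\cap\Sim(C)$ is non-zero at no fewer than $\delta|G|/2$ elements of $G_0$.
\end{quote}
Let $M$ be given by Lemma~\ref{Cassels} for $b=2/\delta$. For $g\in G_0$ write $\chi(g)$ as in
that lemma and reduce. We obtain at most $M$ elements $z_i(g)\in K^*$ such that
    \begin{equation}\label{Trace}
    \tau_\sigma(g)=\sum_i z_i(g)^\sigma \qquad (\sigma\in\UU).
    \end{equation}
Let $n(g)$ be the least common multiple of their orders. Since $H$ fixes $\chi(g)$, we have
$|H_{n(g)}|\le M$. Let $n$ be the least common multiple of all the $n(g)$ with $g\in G_0$.
Then $|H_{\ell^a}|\le M$ for every prime power $\ell^a$ dividing $n$. If a prime $\ell$ divides
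$n$ but not $|G|$ then $\Z_\ell^*\subseteq H$, and so $\ell\le M+1$. By $(**)$ and
(\ref{Trace}), two elements of $\Sigma$ which are congruent modulo $n$ give the same module.
Thus $n\ge R|\Omega|$.

We claim that $|H_n|$ is bounded in terms of $R$ and $\delta$. Let
$t_0=\lfloor\log_2M\rfloor+1$ and fix an integer $B>3^{t_0}R^{-2^{t_0}}M$. Write $n=n_1n_2$,
where the prime divisors of $n_1$ are at most $B$ and those of $n_2$ are greater than $B$. Then
$|H_{n_1}|\le M^B$. Suppose that $|H_{n_2}|>M$. If $\ell^a$ divides $n_2$ then the kernel of
$H_{\ell^a}\to H_\ell$ is an $\ell$-group of order at most $M$, and so it is trivial. Choosing
primes one at a time, each enlarging the image of $H$, we find distinct prime divisors
$\ell_1,\dots,\ell_t$ of $n_2$ with $t\le t_0$ and $|H_{\ell_1\cdots\ell_t}|>M$. No $n(g)$ is
divisible by all of them.

The image of $\Z_{\ell_j}^*$ in $\UU/H$ has order at least $(\ell_j-1)/M\ge B/M$. By
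Lemma~\ref{Cube} there are $\sigma\in\UU$ and $h_j\in\Z_{\ell_j}^*$ such that the elements
$\sigma h_1^{e_1}\cdots h_t^{e_t}$ lie in $\Sigma$ and are distinct modulo $H$. Consider
    $$\sum_{e\in\{0,1\}^t}(-1)^{e_1+\dots+e_t}\,\tau_{\sigma h_1^{e_1}\cdots h_t^{e_t}}.$$
For each $g\in G_0$ some $\ell_j$ does not divide $n(g)$. Then $h_j$ fixes every $z_i(g)$, and
the terms cancel in pairs at $g$. This contradicts $(**)$. Therefore $|H_n|\le h$, where
$h=M^{B+1}$, and the claim is proved.

Let $S$ be the image of $\Sigma$ in $(\Z/n\Z)^*$, so that $|S|\ge R\varphi(n)$ and $qS=S$. Let
$\Gamma$ be the cyclic subgroup of $K^*$ of order $n$. The functions
    $$F:\Gamma\to K,\qquad F(z)=\sum_{\sigma\in S}a_\sigma z^\sigma \qquad(a_\sigma\in K)$$
form a space of dimension $|S|$, closed under translations and under raising the values to the
$q$-th power. Hence this space is obtained by extension of scalars from a cyclic code over $\F$
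of length $n$ and dimension $|S|$. It remains to bound $\wt(F)$ for $F\ne0$.

Lift each $\sigma\in S$ to some $\tilde\sigma\in\Sigma$, and for $\omega\in\Gamma$ put
    $$f_\omega=\sum_{\sigma\in S}a_\sigma\omega^\sigma\tau_{\tilde\sigma}.$$
By (\ref{Trace}), $f_\omega(g)=\sum_iF(\omega z_i(g))$ for $g\in G_0$. So the number of pairs
$(\omega,g)\in\Gamma\times G_0$ with $f_\omega(g)\ne0$ is at most $Mn|G|\wt(F)$.

On the other hand, two elements of $S$ can give the same module $D^{\tilde\sigma}$ only if they
lie in the same coset of $H_n$. So, after collecting equal traces in $f_\omega$, one of the
coefficients is a polynomial in $\omega$ with $j$ non-zero terms, where $1\le j\le h$. By the
Vandermonde determinant it cannot vanish at $j$ consecutive powers of a generator of $\Gamma$.
Thus it is non-zero for at least $n/h$ values of $\omega$. By $(**)$, the number of pairs is at
least $(n/h)\,\delta|G|/2$. We conclude that $\wt(F)\ge c$, where $c=\delta/(2hM)$. Note that
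$M+1\le1/c$.
\end{proof}

We can now prove the reduction.

\begin{theorem}\label{Main}
For all $R,\delta>0$ there is $c>0$ with the following property. Let $G_1,G_2,\dots$ be
$p$-solvable groups with $|G_i|\to\infty$, and let $C_i$ be a $G_i$-code over $\F$ with
$r(C_i)\ge R$ and $\delta(C_i)\ge\delta$. Then there are integers $n_i\to\infty$, prime to $p$,
such that for every large $i$:
\begin{enumerate}
\item there is a cyclic code over $\F$ of length $n_i$, dimension at least $R\varphi(n_i)/2$
and minimum distance at least $cn_i$;
\item each prime divisor of $n_i$ divides $|G_i|$ or is at most $1/c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be given by Proposition~\ref{Orbit} for $R/2$ and $\delta$. Fix a positive integer $t$
and let $k$ be the extension of $\F$ of degree $t!$. By Theorem~\ref{Split}, $s_k(C_i\otimes
k)<R/2$ for all large $i$. So the modules of $\Sim(C_i)$ not split by $k$ have measure greater
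than $R/2$. Each of them has more than $t$ conjugates under the powers of $q$. Since $\mu$ is a
probability measure which is constant on $\UU$-orbits, there is an orbit $\Omega$ with
$|\Omega|>t$ and $|\Omega\cap\Sim(C_i)|\ge R|\Omega|/2$. Proposition~\ref{Orbit} gives a cyclic
code satisfying (1) and (2), of length at least $Rt/2$. As $t$ is arbitrary, the lengths can be
chosen to tend to infinity.
\end{proof}

Condition (2) implies $\varphi(n_i)/n_i\ge c\,\varphi(|G_i|)/|G_i|$. Together with the classical
estimate $n/\varphi(n)=O(\log\log n)$, this gives the following.

\begin{corollary}\label{Equivalence}
If the $p$-solvable group codes over $\F$ are asymptotically good, then there are $c>0$ and
cyclic codes over $\F$ of arbitrarily large length $n$, with minimum distance at least $cn$ and
dimension at least $cn/\log\log n$. Moreover, the following are equivalent.
\begin{enumerate}
\item There is an asymptotically good family of $p$-solvable group codes over $\F$ whose
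lengths $n$ have $\varphi(n)/n$ bounded away from zero.
\item There is such a family consisting of cyclic codes.
\end{enumerate}
\end{corollary}

We also obtain a non-commutative version of Berman's theorem.

\begin{corollary}\label{Berman}
Let $\pi$ be a finite set of primes, which may contain $p$. The $G$-codes over $\F$, where $G$
runs through the $p$-solvable $\pi$-groups, are asymptotically bad.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{Main} gives cyclic codes whose lengths $n_i$ are prime to $p$ and have all
their prime divisors in a fixed finite set. Then $\varphi(n_i)/n_i$ is bounded away from zero, so
these codes are asymptotically good. This contradicts \cite{B}.
\end{proof}

\begin{remarks}{\rm
\mbox{}
\begin{enumerate}
\item Groups whose order has at most two prime divisors are solvable. So, over every finite field
and for any two fixed primes $\ell_1$ and $\ell_2$, the class of all group codes of length
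$\ell_1^a\ell_2^b$ is asymptotically bad. By Example~\ref{Dihedral} this is false for left
ideals, even for binary codes of length $2^a$.

\item Two restrictions remain in Theorem~\ref{Main}. The factor $\varphi(n)/n$ appears because the
exponents obtained from one Galois orbit are units modulo $n$. The assumption that $G$ is
$p$-solvable is used for the chief series in Theorem~\ref{Split} and for the lifting of simple
modules in Proposition~\ref{Orbit}. We do not know whether either can be removed.
\end{enumerate}
}\end{remarks}

\begin{thebibliography}{99}

\bibitem{BM} L.M.J. Bazzi and S.K. Mitter, Some randomized code constructions from group actions,
IEEE Trans. Inform. Theory 52 (2006) 3210--3219.

\bibitem{B} S.D. Berman, Semisimple cyclic and Abelian codes II, Cybernetics 3 (1967), no. 3,
17--23.

\bibitem{BRS} J.J. Bernal, \'{A}. del R\'{\i}o and J.J. Sim\'{o}n, An intrinsical description of
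group codes, Des. Codes Cryptogr. 51 (2009) 289--300; arXiv:2402.02983.

\bibitem{BMS} M. Borello, P. Moree and P. Sol\'{e}, Asymptotic performance of metacyclic codes,
Discrete Math. 343 (2020) 111885.

\bibitem{BW} M. Borello and W. Willems, Group codes over fields are asymptotically good, Finite
Fields Appl. 68 (2020) 101738.

\bibitem{Ca} R.W. Carter, Finite groups of Lie type. Conjugacy classes and complex characters,
Wiley, New York, 1985.

\bibitem{C} J.W.S. Cassels, On a conjecture of R.M. Robinson about sums of roots of unity, J. Reine
Angew. Math. 238 (1969) 112--131.

\bibitem{CMSS} G. Castagnoli, J.L. Massey, P.A. Schoeller and N. von Seemann, On repeated-root
cyclic codes, IEEE Trans. Inform. Theory 37 (1991) 337--342.

\bibitem{G1} C. Garc\'{\i}a Pillado, S. Gonz\'{a}lez, V. Markov, C. Mart\'{\i}nez and A. Nechaev,
Group codes over non-abelian groups, J. Algebra Appl. 12 (2013), no. 7.

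\bibitem{G2} C. Garc\'{\i}a Pillado, S. Gonz\'{a}lez, V. Markov, C. Mart\'{\i}nez and A. Nechaev,
New examples of non-abelian group codes, Adv. Math. Commun. 10 (2016) 1--10.

\bibitem{I} I.M. Isaacs, Characters of $\pi$-separable groups, J. Algebra 86 (1984) 98--128.

\bibitem{MS} F.J. MacWilliams and N.J.A. Sloane, The theory of error-correcting codes,
North-Holland, Amsterdam, 1977.

\bibitem{M} H.B. Mann, On linear relations between roots of unity, Mathematika 12 (1965) 107--117.

\bibitem{N} G. Navarro, Characters and blocks of finite groups, London Math. Soc. Lecture Note
Series 250, Cambridge University Press, 1998.

\end{thebibliography}
\end{document}
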